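\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T_L}
\newcommand{\Zper}{Z^{\mathrm{per}}_L}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\hull}{\overline\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip{\it #1:}}

\begin{document}

\title{A Short Proof of the General Theorem on Lee-Yang Zeros\\ at First-Order Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup, Borgs, Chayes, Kleinwaks and Koteck\'y showed that the periodic partition function of a contour model is, up to an exponentially small error, a sum of one exponential per phase, and that its complex zeros lie where two of these exponentials cancel. We give a short proof of this result, including the density of the zeros and the bound on the number of exceptional zeros near multiple points. The proof starts from the Peierls condition. Apart from elementary analysis, it quotes only the convergence theorem for cluster expansions.
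\end{abstract}

\maketitle

In 1952, Yang and Lee \cite{YL} traced phase transitions to the complex zeros of the partition function. For first-order transitions, the general description of these zeros was announced by Biskup, Borgs, Chayes, Kleinwaks and Koteck\'y \cite{Letter}. Its proof fills two papers. One of them \cite{JSP} derives an asymptotic formula for the partition function from Pirogov-Sinai theory \cite{PS}, building on the work of Zahradn\'\i k \cite{Z}, Borgs and Imbrie \cite{BI}, and Borgs and Koteck\'y \cite{BK}. The other \cite{CMP} extracts the zeros. We know of no later proof of the whole result; for recent accounts of the underlying contour estimates with positive weights, see \cite{recent}.

We simplify the proof in three ways. First, the contour weights in \cite{JSP} are mollified inductively, and derivative bounds have to be carried through the induction. Here no weight is modified or differentiated. Each phase keeps its true weights up to the first scale at which they cease to be small, and smoothness is obtained afterwards from Cauchy's estimate. Second, the sum over large contours, usually controlled by an auxiliary contour model and its free energy, is bounded by removing one site. Third, the analysis in \cite{CMP} requires a second family of free energies, holomorphic and dependent on the volume, as well as bounds on derivatives of the error term. We use a winding number and need neither.

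Several ingredients are borrowed. The truncation of unstable contours and the separation of small from large ones are due to Zahradn\'\i k \cite{Z}, and the decomposition on the torus follows \cite{BI,BK}. Discs that shrink with the size of the contour appear in the work of Isakov and of Friedli and Pfister \cite{discs}. Lemma~\ref{large} is a form of Kraft's inequality \cite{Kraft}, and the smoothing is a cutoff construction of Borel-Whitney type \cite{Whitney}. The comparison with two dominant terms, and with an exponential sum at a multiple point, comes from \cite{Letter,CMP}.

\head{Main Result}
We begin by saying what is meant by a contour representation with strongly suppressed weights. Let $d\ge2$, let $\T$ be the torus with $V=L^d$ sites, $L$ large, and put $\ell=\lfloor L/2\rfloor$. Sites are adjacent if their sup-distance is one. For a set $A$ of sites, $A^+$ is $A$ together with its neighbors, $\partial A$ consists of the sites of $A$ with a neighbor outside $A$, and $\diam A$ is the side, counted in sites, of the smallest cube containing $A$.

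A \emph{contour} $\Gamma$ is a finite, nonempty, connected subset of $\Z^d$, or such a subset of $\T$ of diameter at most $\ell$, which we identify with a copy in $\Z^d$. The bounded components of its complement form $\Int\Gamma$, the remaining component is its exterior, and $\hull=\Gamma\cup\Int\Gamma$ is its \emph{hull}. Each component of the complement meets $\Gamma^+$ in a connected set \cite{boundary}.

Let $S$ be a finite set of labels. A configuration $\omega$ assigns to each site of $\T$ a label or the defect mark $*$, in such a way that adjacent labels agree. The components of $\omega^{-1}(*)$ of diameter at most $\ell$ are the contours of $\omega$. The union of the other components is its \emph{network} $\NN$. The model has a contour representation if
\begin{equation}
\label{model}
\Zper=\sum_\omega\rho(\NN,\omega)\prod_\Gamma\rho(\Gamma,\omega)\prod_{x:\,\omega(x)\ne*}\theta_{\omega(x)} .
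\end{equation}
Here $\rho(\emptyset,\omega)=1$, and $\rho(A,\omega)$ depends on $\omega$ only through the labeling $\lambda$ of $A^+\setminus A$. For a contour, $\lambda$ amounts to one label for each component of the complement, and $\rho(\Gamma,\lambda)$ is translation invariant and independent of $L$. This is the usual setting of Pirogov-Sinai theory. In a spin model, the defects are the sites near which the spins are not in a ground state \cite{JSP,recent}.

A group of permutations of $S$, possibly trivial, preserves the weights. Its $n$ orbits are the \emph{phases}, and their sizes are the degeneracies $q_m$. We use the same letter for a label and its phase.

Let $\Omega\subset\mathbb C$ be open, possibly all of $\mathbb C$, and let $M\ge1$. We assume that, on the $1/M$-neighborhood of $\Omega$, all weights are holomorphic in $z$, the function $\theta=\max_m|\theta_m|$ is positive, and
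\begin{equation}
\label{peierls}
|\theta_m'|\le M\theta,\qquad
\sum_{\lambda:\,\text{exterior label }m}|\rho(\Gamma,\lambda)|\le(e^{-\tau}\theta)^{|\Gamma|},\qquad
\sum_\lambda|\rho(\NN,\lambda)|\le M(e^{-\tau}\theta)^{|\NN|}
\end{equation}
for all $m$, $\Gamma$ and $\NN$. The degeneracy removing condition is that, for some $\alpha\in(0,1]$ and all distinct phases $k,m$,
\begin{equation}
\label{nondeg}
\bigl|\theta_m'/\theta_m-\theta_k'/\theta_k\bigr|\ge\alpha
\quad\text{at all points of $\Omega$ where}\quad|\theta_k|,|\theta_m|\ge e^{-\alpha}\theta .
\end{equation}

The free energies $f_m$ will be defined through $\zeta_m=e^{-\beta f_m}$. The branch of the logarithm never matters, and $\RE f_m=+\infty$ where $\zeta_m=0$. Put $f=\min_m\RE f_m$, and call $m$ \emph{stable} where $\RE f_m=f$. With $f_m^{\rm eff}=f_m-(\beta V)^{-1}\log q_m$, a \emph{solution} is a point at which, for some phases $k\ne m$,
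\begin{equation}
\label{eqs}
\RE f_k^{\rm eff}=\RE f_m^{\rm eff}<\RE f_i^{\rm eff}\quad(i\ne k,m),\qquad
\beta V\IM(f_k-f_m)=\pi\bmod2\pi .
\end{equation}
Let $g(z)$ be the smaller of $1$ and the third smallest of the numbers $\beta(\RE f_m-f)$, with $g=1$ if $n\le2$. Thus $g$ vanishes exactly at the \emph{multiple points}, where at least three phases are stable. We write $D(z,r)$ for an open disc. Implied constants may depend on $d,M,\alpha,\tau$ and $|S|$, but not on $z$ or $L$.

\begin{theorem}
Assume \eqref{model}--\eqref{nondeg} with $\tau\ge\tau_0(d,M,\alpha)$, and put $L_0=10/\tau$. There are $C^\infty$ functions $\zeta_m=e^{-\beta f_m}$ on $\Omega$, independent of $L$, with the following properties for large $L$.

\smallskip\noindent
{\rm(a)} Uniformly in $\Omega$,
\begin{equation}
\label{main}
\Zper=\sum_{m=1}^nq_me^{-\beta f_mV}+O\bigl(e^{-L/L_0}e^{-\beta fV}\bigr).
\end{equation}
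Where $m$ is stable, $f_m$ is the free energy with boundary condition $m$, and $\partial_{\bar z}f_m=0$.

\smallskip\noindent
{\rm(b)} There are constants $c,R>0$ such that the following holds. Let $z_0$ be a zero of $\Zper$ or a solution, with $D(z_0,1/V)\subset\Omega$ and $Vg(z_0)\ge R$. Then $D(z_0,c/V)$ contains exactly one zero, which is simple, and exactly one solution. Their distance is
\[
O\bigl(V^{-1}\bigl[e^{-L/L_0}+e^{-Vg(z_0)}\bigr]\bigr).
\]
This pairing is one-to-one, and its error is $O(e^{-L/L_0})$ wherever $g\ge L^{-(d-1)}/L_0$.

\smallskip\noindent
{\rm(c)} Away from the multiple points, the points where two phases $k,m$ are stable form smooth curves. There the counting measure of the zeros, divided by $V$, converges vaguely to the measure on these curves with density $\frac\beta{2\pi}|f_k'-f_m'|$ per unit length.

\smallskip\noindent
{\rm(d)} Suppose that, at each multiple point, no three of the derivatives $f_m'$ of the stable phases are collinear. For each compact $X\subset\Omega$ there is then a constant $C_X$ such that {\rm(b)} applies to all but at most $C_X$ of the zeros and solutions in $X$. It applies, with error $O(e^{-L/L_0})$, to all those at distance at least $\delta_L=C_XL^{-(d-1)}$ from the multiple points. The convergence in {\rm(c)} then holds on all of $\Omega$.
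\end{theorem}

This is the Main Result of \cite{Letter} with its hypotheses written out. The condition in (d) is weaker than the one in \cite{CMP,JSP}, where the derivatives must be the vertices of a strictly convex polygon. It cannot simply be omitted \cite{example}.

The idea behind (a) is as follows. If the contours of a phase first become too heavy at scale $N$, then the free energy of that phase exceeds the minimum by at least about $1/N$. This excess pays for all larger contours, whose total weight per site is exponentially small in $N$.

Throughout, $\eps=1/100$, $\kappa=\tau/4$ and $r=\eps/M$. We take $\tau$ so large that $\kappa\ge2\cdot3^d+3$ and $\sum_{j\ge1}(j+2)^d9^{dj}e^{-(\kappa-1)j}\le\eps$. At most $9^{dj}$ connected sets of $j$ sites contain a given site, and $|\hull^+|\le(|\Gamma|+2)^d$. Hence, in $\Z^d$ and in $\T$,
\begin{equation}
\label{count}
\sum_{\Gamma:\,x\in\hull^+}e^{-(\kappa-1)|\Gamma|}\le\eps .
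\end{equation}
We also use $\diam\Gamma\le|\Gamma|$ and, for finite $U\subset\Z^d$,
\begin{equation}
\label{iso}
|U|\le|\partial U|\diam U,\qquad|\hull|\le|\Gamma|\diam\Gamma .
\end{equation}
These hold because a coordinate line that meets $U$ meets $\partial U$, and one that meets $\hull$ meets $\Gamma$.

\head{Contour Sums}
Let $\Lambda$ be a finite subset of $\Z^d$ or $\T$. A contour \emph{fits} in $\Lambda$ if $\hull^+\subset\Lambda$. An \emph{external family} $\GG$ in $\Lambda$ is a set of contours that fit in $\Lambda$ and whose hulls are at mutual distance at least two. Let $\Lambda_\GG$ be $\Lambda$ with these hulls removed. By recursion on the diameter, define
\begin{equation}
\label{rec}
Z_m(\Lambda)=\sum_\GG\theta_m^{|\Lambda_\GG|}\prod_{\Gamma\in\GG}W_m(\Gamma),\qquad
W_m(\Gamma)=\sum_{\lambda:\,\text{exterior label }m}\rho(\Gamma,\lambda)\prod_UZ_{\lambda(U)}(U),
\end{equation}
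where $U$ runs over the components of $\Int\Gamma$. This is the partition function with boundary condition $m$.

Call two contours \emph{compatible} if their distance is at least two. In that case either one fits in the interior of the other, or their hulls are at distance at least two \cite{nesting}. Also, if $U$ is connected then so is $U_\GG$, because a path can be led around each hull through the connected set $\hull^+\setminus\hull$. So a configuration on a connected set $U$, all of whose contours fit in $U$, has a single label outside the hulls, and in particular on $\partial U$. By induction, $Z_m(U)$ is the total weight of those for which this label is $m$. This applies to the components $U$ of $\T\setminus\NN$, since the components of $\NN$ are too wide to lie inside a contour. Therefore
\begin{equation}
\label{torus}
\Zper=\sum_{m\in S}Z_m(\T)+\sum_{\NN\ne\emptyset}\sum_\lambda\rho(\NN,\lambda)\prod_UZ_{\lambda(U)}(U),
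\end{equation}
where $\lambda$ gives one label to each component $U$ of $\T\setminus\NN$.

For $0\le N\le\infty$, let $Z_m^N$ be the first sum in \eqref{rec} restricted to contours of diameter at most $N$. Summing over these contours first gives
\begin{equation}
\label{split}
Z_m(\Lambda)=\sum_{\GG>N}Z_m^N(\Lambda_\GG)\prod_{\Gamma\in\GG}W_m(\Gamma),
\end{equation}
where $\GG>N$ means that all members of the external family $\GG$ have diameter greater than $N$.

\head{Small Contours}
Say that $m$ is \emph{$N$-tame} at $z$ if, for every contour of diameter at most $N$, the ratio
\[
K_m(\Gamma)=\frac{W_m(\Gamma)}{\theta_m^{|\Gamma|}Z_m(\Int\Gamma)}
\]
has a nonzero denominator and satisfies $|K_m(\Gamma)|\le e^{-2\kappa|\Gamma|}$. Every label is $0$-tame.

We use the theorem of Koteck\'y and Preiss \cite{KP}. Consider countably many polymers with complex weights $K$ and a symmetric, reflexive incompatibility relation $\not\sim$. Suppose that functions $p,b\ge0$ satisfy $\sum_{\Gamma'\not\sim\Gamma}|K(\Gamma')|e^{p(\Gamma')+b(\Gamma')}\le p(\Gamma)$ for all $\Gamma$. Then, for every finite set of polymers, the sum of $\prod K$ over its compatible subsets equals $\exp\sum_\CC\Phi(\CC)$. Here $\CC$ runs over its \emph{clusters}, the subsets that are connected under $\not\sim$, and $\Phi(\CC)$ is a holomorphic function of the weights in $\CC$ alone. Moreover, the sum of $|\Phi(\CC)|\prod_{\Gamma'\in\CC}e^{b(\Gamma')}$ over all clusters with a member incompatible with $\Gamma$ is at most $p(\Gamma)$.

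\begin{lemma}
\label{small}
There are functions $u_{m,j}$, $j\ge1$, defined where $m$ is $j$-tame and holomorphic in the interior of that set, such that $|u_{m,j}|\le\eps e^{-\kappa j}$ and, wherever $m$ is $N$-tame,
\[
Z_m^N(\Lambda)=\Bigl(\theta_m\exp\sum_{j\le N}u_{m,j}\Bigr)^{|\Lambda|}e^\Delta .
\]
Here $|\Delta|\le\eps|\partial\Lambda|$ for $\Lambda\subset\Z^d$, and $|\Delta|\le\eps|\partial\Lambda|+e^{-\kappa\ell}|\Lambda|$ for $\Lambda\subset\T$.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Otherwise, insert $W_m(\Gamma)=K_m(\Gamma)\theta_m^{|\Gamma|}Z_m(\Int\Gamma)$ into \eqref{rec} and iterate. This shows that $\theta_m^{-|\Lambda|}Z_m^N(\Lambda)$ is the sum of $\prod K_m$ over compatible families of contours that fit in $\Lambda$ and have diameter at most $N$.

Take $p(\Gamma)=|\Gamma|$ and $b(\Gamma)=\kappa|\Gamma|$. Add a test polymer with weight zero and $p=\eps$, incompatible with those $\Gamma$ for which $\hull^+$ contains a given site $x$. By \eqref{count}, the theorem applies and gives
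\begin{equation}
\label{kp}
\sum_{\CC:\,x\in\bigcup_{\Gamma\in\CC}\hull^+}|\Phi(\CC)|e^{\kappa\|\CC\|}\le\eps,\qquad
\|\CC\|=\sum_{\Gamma\in\CC}|\Gamma| .
\end{equation}
Let $\supp\CC$ be the union of the contours in $\CC$. Define $u_{m,j}$ as the sum of $\Phi(\CC)/|\supp\CC|$ over the clusters in $\Z^d$ with $0\in\supp\CC$ whose largest contour diameter is $j$. By \eqref{kp}, this series converges uniformly and obeys the stated bound.

Share each $\Phi(\CC)$ equally among the sites of $\supp\CC$. In $\Z^d$, each site receives $\sum_{j\le N}u_{m,j}$. So $\Delta$ comes only from clusters that meet $\Lambda$ and have a member that does not fit in $\Lambda$. For such a cluster, the connected set $\bigcup\hull^+$ contains a site of $\partial\Lambda$, and \eqref{kp} gives $|\Delta|\le\eps|\partial\Lambda|$. The same argument works on $\T$. There the amount received by a site differs by at most $2\eps e^{-\kappa\ell}$, since the clusters with $\|\CC\|\le\ell$ through a site are the same as in $\Z^d$.
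\end{proof}

\head{Large Contours}
The next inequality replaces the auxiliary contour model.

\begin{lemma}
\label{large}
If $N<\infty$ and $a\ge1/(2N+2)$, then for every finite $\Lambda$ in $\Z^d$ or $\T$,
\[
\sum_{\GG>N}e^{-a|\Lambda_\GG|}\prod_{\Gamma\in\GG}e^{-2\kappa|\Gamma|}\le1 .
\]
\end{lemma}

\begin{proof}
Let $P(\Lambda)$ be the larger sum in which the hulls need only be disjoint subsets of $\Lambda$. Then $P(\emptyset)=1$. A site $x\in\Lambda$ lies in no hull or in exactly one. So, by induction on $|\Lambda|$ and \eqref{count},
\[
P(\Lambda)=e^{-a}P(\Lambda\setminus\{x\})+\sum_{\substack{\Gamma:\,x\in\hull\subset\Lambda\\ \diam\Gamma>N}}e^{-2\kappa|\Gamma|}P(\Lambda\setminus\hull)
\le e^{-a}+\eps e^{-\kappa(N+1)}\le1 .\qedhere
\]
\end{proof}

\head{Stability}
Fix $z_0\in\Omega$ and put $D_j=D(z_0,r/j)$. Let $N_m=N_m(z_0)$ be the largest $N\in\{0,1,\dots,\infty\}$ such that $m$ is $j$-tame throughout $D_j$ for every integer $1\le j\le N$. Define the numbers
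\[
s_m=\sum_{j\le N_m}u_{m,j}(z_0),\qquad
\xi_m=\theta_m(z_0)e^{s_m},\qquad
\xi=\max_m|\xi_m|,\qquad
a_m=\min\Bigl\{1,\log\frac\xi{|\xi_m|}\Bigr\}.
\]
Since $|s_m|\le\eps$, we have $\theta(z_0)\le e^\eps\xi$.

These numbers describe sets of diameter at most $j$ on the whole disc $D_j$. To see this, let $z\in D_j$ and $\sigma=\sum_{i\le\min(j,N_m)}u_{m,i}(z)$. The Schwarz lemma on $D_i$ gives $|u_{m,i}(z)-u_{m,i}(z_0)|\le2\eps e^{-\kappa i}i/j$ for the terms of $\sigma$. The terms of $s_m$ with $i>j$ obey the same bound. Hence $|\sigma-s_m|\le\eps/j$. Integrating $|\theta_m'|\le M\theta$ gives $|\theta_m(z)-\theta_m(z_0)|\le2\eps\theta(z_0)/j$. It follows that $\theta(z)\le e\xi$ and
\begin{equation}
\label{freeze}
|\theta_m(z)e^\sigma-\xi_m|\le\frac{4\eps\xi}j\le\frac{\xi e^{-a_m}}{9j}.
\end{equation}
Now $|\xi_m|\le\xi e^{-a_m}$, with equality if $a_m<1$. So Lemma~\ref{small} and \eqref{iso} show that, for $z\in D_j$ and $U\subset\Z^d$ with $\diam U\le j$,
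\begin{align}
\label{upper}
|Z_m^{N_m}(U)|&\le(\xi e^{-a_m})^{|U|}e^{|\partial U|},\\
\label{lower}
|Z_m^{N_m}(U)|&\ge(\xi e^{-a_m})^{|U|}e^{-|\partial U|}\quad\text{and}\quad|\theta_m(z)|\ge e^{-2}\xi\qquad\text{if }a_m<1 .
\end{align}

\begin{lemma}
\label{key}
For every label $m$ and every $j\ge1$:

{\rm(i)} if $\diam\Gamma\le j$, then $|W_m(\Gamma)|\le\xi^{|\hull|}e^{-(4\kappa-3^d-1)|\Gamma|}$ on $D_{\diam\Gamma}$;

{\rm(ii)} if $N_m<j$, then $a_m\ge\min\{1,\kappa/(N_m+1)\}$;

{\rm(iii)} if $\Lambda\subset\Z^d$ and $\diam\Lambda\le j$, then $|Z_m(\Lambda)|\le\xi^{|\Lambda|}e^{|\partial\Lambda|}$ on $D_j$.
\end{lemma}

\begin{proof}
We use induction on $j$. The components $U$ of $\Int\Gamma$, if there are any, have smaller diameter than $\Gamma$, and $\sum_U|\partial U|\le3^d|\Gamma|$. So (i) follows from \eqref{peierls}, the bound $\theta\le e\xi$, and (iii) at smaller scales.

For (ii), let $N=N_m<j$ and suppose that $a_m<1$. By the maximality of $N$, tameness fails for some $\Gamma$ of diameter $N+1$ at some $z\in D_{N+1}$. Since $Z_m(\Int\Gamma)=Z_m^N(\Int\Gamma)$, the denominator of $K_m(\Gamma)$ is nonzero by \eqref{lower}. It must therefore be the bound that fails. By (i), \eqref{lower} and \eqref{iso},
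\[
e^{-2\kappa|\Gamma|}<|K_m(\Gamma)|\le e^{a_m|\Int\Gamma|-(4\kappa-2\cdot3^d-3)|\Gamma|}\le e^{(a_m(N+1)-3\kappa)|\Gamma|}.
\]
Hence $a_m(N+1)>\kappa$.

For (iii), insert (i) and \eqref{upper} into \eqref{split}. As $|\partial\Lambda_\GG|\le|\partial\Lambda|+3^d\sum_{\Gamma\in\GG}|\Gamma|$, we get
\begin{equation}
\label{master}
|Z_m(\Lambda)|\le\xi^{|\Lambda|}e^{|\partial\Lambda|}\sum_{\GG>N_m}e^{-a_m|\Lambda_\GG|}\prod_{\Gamma\in\GG}e^{-3\kappa|\Gamma|}.
\end{equation}
If $N_m\ge j$, only the empty family occurs. If $N_m<j$, then (ii) allows us to apply Lemma~\ref{large}. In both cases the sum is at most one.
\end{proof}

\head{Free Energies}
The numbers $s_m$ may jump as $z_0$ varies, so we smooth them. Let $E_{m,j}=\{z_0\in\Omega:N_m(z_0)\ge j\}$. By construction, $u_{m,j}$ is holomorphic and bounded by $\eps e^{-\kappa j}$ on the $r/j$-neighborhood of $E_{m,j}$. Convolve the indicator of the $r/(2j)$-neighborhood with a fixed smooth probability density, scaled to have support of radius $r/(4j)$. The result $\chi_{m,j}$ equals one near $E_{m,j}$ and vanishes beyond distance $3r/(4j)$ from it. Define
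\[
h_m=\sum_{j\ge1}\chi_{m,j}u_{m,j},\qquad\zeta_m=\theta_me^{h_m},\qquad\zeta=\max_m|\zeta_m|=e^{-\beta f}.
\]
These functions depend only on the phase of $m$. By Cauchy's estimate, the derivatives of order $i$ of the $j$th term are at most $C_i(j/r)^ie^{-\kappa j}$, with $C_i$ depending only on $i$. So $h_m$ is $C^\infty$. Taking $\tau_0$ large enough, we may assume that $|h_m|$ and the Lipschitz constant of $h_m$ are at most $\alpha/100$.

At a point $z_0\in\Omega$, the cutoffs with $j\le N_m$ equal one. By Lemma~\ref{key}(ii),
\begin{equation}
\label{close}
|h_m(z_0)-s_m|\le e^{-\kappa(N_m+1)}\le a_m/2,\qquad\text{so}\qquad|\zeta_m(z_0)|\le\xi e^{-a_m/2}.
\end{equation}
In particular, $\zeta_m(z_0)=\xi_m$ when $a_m=0$. Thus $\zeta(z_0)=\xi$, and $m$ is stable at $z_0$ exactly when $a_m=0$. In that case $N_m=\infty$, again by Lemma~\ref{key}(ii). Every term of $h_m$ is then holomorphic near $z_0$, so $\partial_{\bar z}h_m(z_0)=0$. Moreover, Lemma~\ref{small} gives $Z_m(\Lambda)=e^{-\beta f_m|\Lambda|+O(|\partial\Lambda|)}$ at $z_0$ for all finite $\Lambda\subset\Z^d$. This proves the last sentence of (a).

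\head{Periodic Partition Function}
We evaluate \eqref{torus} at the point $z_0$ itself. Let $L$ be so large that $\ell\ge\kappa$ and $Ve^{-\kappa\ell}\le1$. By Lemma~\ref{small}, the bound \eqref{upper} holds at $z_0$ for $U\subset\T$ with the extra factor $\exp(e^{-\kappa\ell}|U|)$. Hence \eqref{master} holds for $\Lambda\subset\T$ with the extra factor $\exp(e^{-\kappa\ell}|\Lambda|)$, and the sum in it is still at most one.

Each component of a network has more than $\ell$ sites. So, by \eqref{peierls} and the count of connected sets, the network terms in \eqref{torus} contribute at most
\[
eM\xi^V\sum_{\NN\ne\emptyset}e^{-3\kappa|\NN|}\le eM\xi^V\bigl[\exp(Ve^{-\kappa\ell})-1\bigr]=O(Ve^{-\kappa\ell}\xi^V).
\]

It remains to compare $Z_m(\T)$ with $\zeta_m^V$. If $N_m\ge\ell$, then $Z_m(\T)=Z_m^{N_m}(\T)$. By Lemma~\ref{small} and \eqref{close}, both quantities then equal $\xi_m^V[1+O(Ve^{-\kappa\ell})]$. If $N_m<\ell$, then $a_m\ge\kappa/\ell$. By \eqref{iso}, every external family in $\Lambda=\T$ then satisfies
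\[
\frac{a_m}2|\Lambda_\GG|+\kappa\sum_{\Gamma\in\GG}|\Gamma|\ge\frac{\kappa V}{2\ell}\ge\kappa\ell .
\]
Take this part of the exponent out of the sum in \eqref{master}, and apply Lemma~\ref{large} with $a=a_m/2$ to the rest. This gives $Z_m(\T)=O(e^{-\kappa\ell}\xi^V)$, and $\zeta_m^V$ obeys the same bound by \eqref{close}. Since $Ve^{-\kappa\ell}=O(e^{-\tau L/10})$, we have proved \eqref{main}.

\head{Location of the Zeros}
Put $t_m=q_m\zeta_m^V$. Equations \eqref{eqs} say that two of these terms cancel and that all others are smaller in modulus. For $n=1$ there are neither zeros nor solutions, so let $n\ge2$. Take $z_0$ as in (b), and put $\eta=e^{-L/L_0}+e^{-Vg(z_0)}$. We can make $\eta$ as small as we wish by taking $R$ and $L$ large. The implied constants in this section do not depend on $R$.

Let $k$ and $m$ be the phases with the largest and the second largest $|\zeta_i(z_0)|$. The differential of each $\zeta_i$ has norm at most $2M\zeta$, so each ratio $|\zeta_i|/\zeta$ is $4M$-Lipschitz on $D(z_0,1/V)$. On this disc, therefore, $|t_k|$ is comparable to $\zeta^V$, and $t_i=O(\eta|t_k|)$ for $i\ne k,m$. Thus the solutions in the disc are exactly the points where $t_k+t_m=0$, while \eqref{main} becomes
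\begin{equation}
\label{two}
\Zper/t_k=1+t_m/t_k+O(\eta).
\end{equation}

Whether $z_0$ is a zero or a solution, we have $t_m/t_k=-1+O(\eta)$ at $z_0$. It follows that $|\zeta_m|/\zeta=1+O(1/V)$ on the disc, and that \eqref{nondeg} applies at $z_0$. So $\gamma=(\theta_m'/\theta_m-\theta_k'/\theta_k)(z_0)$ satisfies $\alpha\le|\gamma|\le6M$. Write $-t_m/t_k=e^F$, with $F$ continuous and $F(z_0)=O(\eta)$. Up to a constant, $F/V$ equals $\log(\theta_m/\theta_k)+h_m-h_k$. By Cauchy's estimate for $\theta_k''$ and $\theta_m''$, the logarithm has derivative $\gamma+O(1/V)$ on the disc. The Lipschitz constant of $h_m-h_k$ is at most $\alpha/50$. Hence
\begin{equation}
\label{linear}
|F(z)-F(z')-V\gamma(z-z')|\le\tfrac1{10}V|\gamma||z-z'| .
\end{equation}

Let $c=1/(60M)$, and let $B$ be the closed disc of radius $c/V$ about $z_0$. On $B$ we have $|F|\le\frac15$, and so $|e^F-1-F|\le\frac15|F|$. By \eqref{linear}, the map $z\mapsto z-F(z)/(V\gamma)$ is a contraction of $B$ into its interior. Its fixed point $z_*$ is the only zero of $F$ in $B$, and hence the only solution in $B$.

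On the boundary circle of $B$, \eqref{two} and \eqref{linear} give
\[
\bigl|\Zper/t_k+V\gamma(z-z_0)\bigr|\le\bigl(\tfrac{11}{50}+\tfrac1{10}\bigr)c|\gamma|+O(\eta)<c|\gamma|=|V\gamma(z-z_0)| .
\]
So $\Zper/t_k$ winds once around the origin along this circle. The function $t_k$ need not be holomorphic, but it is continuous and nonzero on $B$, so its winding number is zero. By the argument principle, the holomorphic function $\Zper$ has exactly one zero $z_1$ in $B$, counted with multiplicity. At $z_1$, \eqref{two} gives $F(z_1)=O(\eta)$, and then \eqref{linear} gives $|z_1-z_*|=O(\eta/V)$.

For small $\eta$ this distance is less than $c/(2V)$. Two zeros, or two solutions, with the same partner would be less than $c/V$ apart, and so they coincide. This proves (b).

\head{Density of the Zeros}
A point with only one stable phase has, by \eqref{main}, a neighborhood that is free of zeros for large $L$. Consider next a point where exactly two phases $k,m$ are stable, and put $w=\beta(f_k-f_m)$. At this point $\partial_{\bar z}w=0$ by (a), and $|\partial_zw|\ge\alpha/2$ by \eqref{nondeg}. So $w$ is a smooth coordinate on a neighborhood, which we choose so small that all other phases are uniformly unstable there. In this coordinate the coexistence set is the imaginary axis, and for large $L$ the solutions are the points
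\begin{equation}
\label{progression}
w=V^{-1}\bigl[\log(q_k/q_m)+(2j+1)\pi\mathrm i\bigr],\qquad j\in\Z .
\end{equation}
Their counting measure, divided by $V$, tends to $|dw|/2\pi$ on the axis. By (b), the zeros have the same limit. Since $\partial_{\bar z}w=0$ along the curve, $|dw|=\beta|f_k'-f_m'|\,|dz|$ there. This proves (c).

\head{Multiple Points}
In this section, constants may also depend on $X$ or on the multiple point. Let $z_\circ$ be a multiple point, with set $Q$ of stable phases. For any three phases $i,k,m\in Q$, the map $z\mapsto(\RE(f_i-f_k),\RE(f_i-f_m))$ vanishes at $z_\circ$. Its differential there is invertible, by (a) and the condition in (d). Near $z_\circ$, the three smallest $\RE f_m$ belong to phases in $Q$, so $g(z)\ge\text{const}\,|z-z_\circ|$. Thus the set $Y$ of multiple points in $X$ is finite. By compactness, there is $c_X>0$ with
\[
g(z)\ge c_X\min\{1,\operatorname{dist}(z,Y)\},\qquad z\in X .
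\]
Together with (b), this proves the claim about $\delta_L$. It also shows that the points of $X$ with $Vg<R$ lie within $O(1/V)$ of $Y$.

To count the zeros in these small discs, put $v_m=-\beta f_m'(z_\circ)$ for $m\in Q$. These numbers are distinct. By (a) and Taylor's formula, uniformly for $y$ in bounded subsets of $\mathbb C$,
\[
\zeta(z_\circ)^{-V}\Zper(z_\circ+y/V)=\sum_{m\in Q}q_me^{\mathrm i\phi_m(L)}e^{v_my}+o(1),
\]
with real $\phi_m(L)$. Every sequence of sizes $L\to\infty$ has a subsequence along which the coefficients converge. The limit is a nonzero entire function, because the exponentials are linearly independent. By Hurwitz's theorem, the number of zeros with $y$ in a fixed disc is therefore bounded in $L$.

For each pair $k,m\in Q$, the function $w$ above is a coordinate near $z_\circ$. By \eqref{progression}, a small disc $D(z_\circ,\delta)$ thus contains $O(\delta V+1)$ solutions. Taking $\delta=O(1/V)$ bounds the number of solutions not covered by (b). For fixed small $\delta$, the pairing and the bound just proved show that $D(z_\circ,\delta/2)$ contains $O(\delta V+1)$ zeros. So no mass accumulates at $z_\circ$, and the convergence in (c) extends across it. This proves (d) and completes the proof of the Theorem.

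\medskip
In summary, the first contour at which tameness fails bounds the excess free energy of a phase from below, and this excess controls all larger contours. Running that argument on shrinking discs yields both the formula \eqref{main} and smooth free energies. The positions, the density and the number of exceptional zeros then follow from these two facts, with no further contour estimates.

\begin{thebibliography}{99}

\bibitem{YL}
C.N.~Yang and T.D.~Lee, Phys. Rev. {\bf87}, 404 (1952); T.D.~Lee and C.N.~Yang, Phys. Rev. {\bf87}, 410 (1952).

\bibitem{Letter}
M.~Biskup, C.~Borgs, J.T.~Chayes, L.J.~Kleinwaks, and R.~Koteck\'y, Phys. Rev. Lett. {\bf84}, 4794 (2000); arXiv:math-ph/0004003.

\bibitem{JSP}
M.~Biskup, C.~Borgs, J.T.~Chayes, and R.~Koteck\'y, J. Stat. Phys. {\bf116}, 97 (2004); arXiv:math-ph/0312041.

\bibitem{PS}
S.A.~Pirogov and Ya.G.~Sinai, Theor. Math. Phys. {\bf25}, 1185 (1975); {\bf26}, 39 (1976).

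\bibitem{Z}
M.~Zahradn\'\i k, Commun. Math. Phys. {\bf93}, 559 (1984).

\bibitem{BI}
C.~Borgs and J.Z.~Imbrie, Commun. Math. Phys. {\bf123}, 305 (1989).

\bibitem{BK}
C.~Borgs and R.~Koteck\'y, J. Stat. Phys. {\bf61}, 79 (1990).

\bibitem{CMP}
M.~Biskup, C.~Borgs, J.T.~Chayes, L.J.~Kleinwaks, and R.~Koteck\'y, Commun. Math. Phys. {\bf251}, 79 (2004); arXiv:math-ph/0304007.

\bibitem{recent}
S.~Friedli and Y.~Velenik, {\it Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap.~7; S.~Cannon, T.~Helmuth, and W.~Perkins, arXiv:2411.07809; A.~Barg, Q.~He, and G.~Wang, arXiv:2610.11042.

\bibitem{discs}
S.N.~Isakov, Commun. Math. Phys. {\bf95}, 427 (1984); S.~Friedli and C.-E.~Pfister, Commun. Math. Phys. {\bf245}, 69 (2004), arXiv:cond-mat/0212015.

\bibitem{Kraft}
L.G.~Kraft, M.S. thesis, Massachusetts Institute of Technology (1949).

\bibitem{Whitney}
H.~Whitney, Trans. Amer. Math. Soc. {\bf36}, 63 (1934).

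\bibitem{boundary}
The following argument is that of \'A.~Tim\'ar, Proc. Amer. Math. Soc. {\bf141}, 475 (2013); arXiv:0711.1713. Let $U$ be a component of $\Z^d\setminus\Gamma$, and suppose that $U\cap\Gamma^+$ has two distinct components $A,A'$. A closed path can step from $\Gamma$ to $A$, run through $U$ to $A'$, and return through $\Gamma$. It uses exactly one edge between $\Gamma$ and $A$. This is impossible, because each triangle of adjacent sites has zero or two such edges, and each closed path in $\Z^d$ is a sum of triangles modulo~2.

\bibitem{example}
Take $d=2$, all contour and network weights zero, and $\theta_0=1$, $\theta_\pm=e^{z^2\pm z}$ near $z=0$. Then \eqref{nondeg} holds, the origin is the only multiple point, and $\Zper=1+\theta_+^V+\theta_-^V$. At solutions with $\IM z\approx A/L$, the third term has modulus close to $e^{-2A^2}$, while the derivative of $\Zper$ is $O(V)$ within distance $1/V$. So, however large the constant $A$ is, the nearest zero is at distance at least $\text{const}/V$.

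\bibitem{nesting}
If $\Gamma,\Gamma'$ are compatible, the connected set $\Gamma'^+$ lies in one component $U$ of the complement of $\Gamma$. If $U\subset\Int\Gamma$, the complement of $U$ is connected, misses $\Gamma'$, and is too large to lie in $\Int\Gamma'$. Hence $\Gamma'$ fits in $U$. If instead each contour lies in the exterior of the other, then the connected set $\hull^+$ misses $\Gamma'$, and so it lies in the exterior of $\Gamma'$.

\bibitem{KP}
R.~Koteck\'y and D.~Preiss, Commun. Math. Phys. {\bf103}, 491 (1986).

\end{thebibliography}

\end{document}
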